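\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathsf{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fl}{\Delta_{\mathrm{fl}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ahat}{\widehat{\mathrm{A}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AS}{AS}
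\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\title{A fixed-point formula for arbitrary traces on Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the pairing of an arbitrary continuous trace on the convolution algebra of a Lie groupoid with the equivariant index of an arbitrary elliptic operator. The space of units is closed, and a compact Lie group acts by bisections. The result is the Atiyah--Segal--Singer class evaluated on an explicit closed current, obtained from the trace by descent to the fixed-point set. For Dirac operators and traces that factor through restriction to the units, this is the formula of Haj Saeedi Sadegh, Liu, Loizides and Sanchez. For other traces, further fixed points contribute, and so do lower degree components of the class.
\end{abstract}

\maketitle

\section{Introduction}
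Let a compact Lie group $\K$ act on a closed manifold $M$, and let $P$ be an invariant elliptic operator. The Atiyah--Segal--Singer theorem \cite{AS} computes the character of the index of $P$ at $\gamma\in\K$ by integrating a characteristic class of the symbol over the fixed-point set. The class comes from the operator. The cycle over which it is integrated comes from the operator trace.

Now let $G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$ and anchor $\rho$, and let $\K$ act by bisections. An invariant elliptic $G$-pseudodifferential operator has an index $\ind(P)\in K_0^\K(\Psi^{-\infty}(G))$, and each trace $\tau$ on the convolution algebra $\Psi^{-\infty}(G)$ turns it into a function $\la\tau,\ind(P)\ra$ on $\K$. Haj Saeedi Sadegh, Liu, Loizides and Sanchez \cite[Theorem 1.1]{SLLS} gave a fixed-point formula for this function when $A$ is oriented of even rank, $P$ is a Dirac operator, and $\tau$ factors through restriction to $M$.

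The last hypothesis is a serious one. A continuous trace is an invariant distribution on $G$ supported on the union of the isotropy groups, which is usually a singular set. Characters, orbital integrals and delocalized traces do not in general factor through $M$, and some groupoids have no non-zero trace that does. In this article we remove all three hypotheses.

Put $\alpha=\Ad_\gamma$ and let $M_0\subset M$ be its fixed-point set. With an invariant metric $h$, split $A|_{M_0}=A_0\oplus A_1$, where $A_0$ is the fixed subbundle, of rank $n_0$. The Atiyah--Segal--Singer class of $\sigma\in K^0_\K(A^*)$ is
\[
\AS_\alpha(\sigma)=\frac{p_*\ch_\alpha(\sigma|_{A_0^*})\,\mathrm{Td}(A_0\otimes\mathbb C)}{\ch_\alpha(\lambda_{-1}(A_1\otimes\mathbb C))}\in H^*(M_0;\mathrm{or}(A_0)).
\]
Here $p_*$ is integration over the fibers of $A_0^*$, with the sign for which the classical Lefschetz number is $\int_{M_0}\AS_\alpha(\sigma)$ when $A=TM$.

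We show that the germ of $\tau$ along the bisection $\gamma$ descends to a distribution $\tau_0$ near the zero section of $A_0$. Let $X$ be the variable point of $A_0$, let $\theta=h(X,\cdot)$, and let $d$ be the differential of the Lie algebroid $A_0$, acting on the variable $X$ by the adjoint action. Choose $\chi\in C_c^\infty(\mathbb R)$ with small support and $\chi(0)=1$. For a form $\omega$ on $M_0$ with values in $\mathrm{or}(A_0)$ put
\begin{equation}\label{e:current}
\la C,\omega\ra=\sum_{k\ge0}\frac{1}{k!\,(2\pi\ii)^k}\,
\tau_0\Big(\chi^{(k)}(|X|^2)\,\big[(d\theta)^k\wedge\rho^*\omega\big]_{[n_0]}\Big).
\end{equation}
This is a closed current on $M_0$, with components in degrees $n_0,n_0-2,\dots$.

\begin{theorem}\label{t:main}
Let $G$ be a Lie groupoid over a closed manifold, not necessarily Hausdorff, and let a compact Lie group $\K$ act on $G$ by bisections. Let $\tau$ be any continuous trace on $\Psi^{-\infty}(G)$ and let $P$ be any $\K$-invariant elliptic $G$-pseudodifferential operator. Then for all $\gamma\in\K$, with $\alpha=\Ad_\gamma$ and $C$ as in \eqref{e:current},
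\[
\la\tau,\ind(P)\ra(\gamma)=\big\la C,\AS_\alpha(\sigma(P))\big\ra .
\]
\end{theorem}

For the traces of \cite{SLLS}, only the term $k=0$ survives, and it lives on those components of $M_0$ along which $\gamma$ is a unit. Section \ref{s:examples} shows that the other components and the terms $k>0$ do contribute for general traces. We prove the theorem more generally for compact groups of automorphisms and twisted traces (Theorem \ref{t:elliptic}). For Dirac operators, compactness can be replaced by a cleanness condition on the fixed points of a single isometry (Theorem \ref{t:dirac}). We do not treat isometries that are not clean, or cyclic cocycles of positive degree.

Besides \cite{SLLS}, the closest earlier results are the following. For foliations there are the theorems of Connes \cite{Co}, Heitsch--Lazarov \cite{HL} and Benameur--Heitsch \cite{BH}. Pflaum--Posthuma--Tang \cite{PPT} and Perrot \cite{Pe} treat higher cocycles localized at the units. For proper group actions, delocalized pairings are computed by Wang--Wang \cite{WW}, Hochs--Wang \cite{HW} and Piazza--Posthuma--Song--Tang \cite{PPST}. Each of these concerns a particular family of cocycles or groupoids. For general Lie groupoids, Carrillo Rouse \cite{CR2} proved that the non-equivariant pairing with a bounded continuous cocycle depends only on the symbol class.

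The proof regards an isotropy element as a Killing vector field on a source fiber. This allows us to use Bismut's proof of the Kirillov formula \cite{Bi}, \cite[Chapter 8]{BGV}, with the two-parameter deformation of Bismut--Goette \cite{BG} (see also \cite{LM}). The rescaling calculation follows \cite{LYZ,PW,SLLS}; see \cite{Wa} for a version with a formal Killing field. The descent is modelled on that of Harish-Chandra (cf.\ \cite{DV}), and the cut-off in \eqref{e:current} on the forms used in equivariant localization (cf.\ \cite{Pa}). The new difficulty is that $\tau$ may differentiate across a singular set, off which there is no Killing field. We therefore work modulo the ideal defining that set. An interpolation argument replaces the uniform estimates usually needed for the deformation.

Section \ref{s:traces} introduces twisted traces. Sections \ref{s:descent} and \ref{s:forms} construct $\tau_0$ and $C$. Section \ref{s:heat} contains the heat kernel calculations, and Section \ref{s:dirac} proves the formula for Dirac operators. Section \ref{s:elliptic} extends it to all elliptic operators, and Section \ref{s:examples} gives examples.

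\medskip
\noindent\textbf{Notation.} We write $s,r$ for source and range, $A=\ker(Ts)|_M$, and $n$ for the rank of $A$. Clifford conventions are those of \cite{BGV}. Thus $c(\xi)^2=-|\xi|^2$, and brackets of operators are graded. The ranks $n_0,n_1$ of $A_0,A_1$ are locally constant, and sums over the components of $M_0$ are understood.

\section{Twisted traces}\label{s:traces}

\subsection{The convolution algebra}
We assume that $M$ and the source fibers are Hausdorff. If $G$ is not, then $C_c^\infty(G)$ is spanned by functions with compact support in charts, and a functional is continuous if it is a distribution in each chart. The unit space has a Hausdorff neighborhood \cite[Section 7.1]{SLLS}, and all our kernels can be supported in it.

A metric $h$ on $A$ makes the source fibers Riemannian and identifies $\Psi^{-\infty}(G)$ with $C_c^\infty(G)$. An element $f$ acts on the fibers with kernel $f(x,y)=f(xy^{-1})$. For $Z\in\Gamma(A)$, let $Z^R$ and $Z^L$ generate left and right multiplication by the bisections $\Exp(uZ)$. Then $Z^R-Z^L$ restricts to $\rho(Z)$ on $M$. The fiberwise divergence of $Z^R$ is the pullback by $r$ of a function $\dv Z$.

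\subsection{Twisted traces}
Let $\alpha$ be an automorphism of $G$ preserving $h$, and put $\alpha(f)=f\circ\alpha^{-1}$.

\begin{definition}
An \emph{$\alpha$-twisted trace} is a continuous linear functional $\tau$ on $\Psi^{-\infty}(G)$ such that $\tau(f_1f_2)=\tau(\alpha^{-1}(f_2)f_1)$.
\end{definition}

If $\tau$ is a continuous trace and $\gamma$ is a bisection preserving $h$, then $\tau^\gamma(f)=\tau(\gamma f)$ is an $\Ad_\gamma$-twisted trace. From here until Section \ref{s:examples}, $\tau$ denotes an $\alpha$-twisted trace.

Inserting an approximate identity shows that the defining relation holds when $f_2$ is pseudodifferential. Let $\I$ be the ideal generated by the functions $s^*\varphi-r^*\alpha^*\varphi$, $\varphi\in C^\infty(M)$. Taking $f_2=\varphi$ and $f_2=\alpha Z$ gives
\begin{equation}\label{e:inv}
\tau(\I\cdot C_c^\infty(G))=0,\qquad
\tau\big((Z^R-(\alpha Z)^L+r^*\dv Z)f\big)=0 .
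\end{equation}

Let $E\to M$ be an $\alpha$-equivariant bundle. For a kernel $f(g)\colon E_{s(g)}\to E_{r(g)}$ set $\tau(f)=\tau(\mathrm{tr}(\kappa\,\alpha^Ef))$. Here $\kappa(g)\colon E_{\alpha r(g)}\to E_{s(g)}$ is pulled back from a smooth section over $M\times M$ that is the identity on the diagonal. By \eqref{e:inv} the choice of $\kappa$ is irrelevant. For graded $E$ we define $\tau_s$ with the supertrace.

\subsection{The trace pairing}
Let $P$ be elliptic and $\alpha$-invariant, with an invariant parametrix $P'$. Put $S_0=1-P'P$, $S_1=1-PP'$, and
\[ \ind_\tau(P)=\tau(S_0)-\tau(S_1). \]
Changing $P$ or $P'$ by an invariant smoothing operator adds the trace of a commutator of invariant operators, which is zero. Since $S_0-S_0^2=S_0P'P$ and $S_1-S_1^2=PS_0P'$, we also have $\ind_\tau(P)=\tau(S_0^2)-\tau(S_1^2)$. Hence the left side of Theorem \ref{t:main} is $\ind_{\tau^\gamma}(P)$; see \cite[Section 3.3]{SLLS}.

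By \emph{Dirac data} we mean the following: $A$ is oriented of even rank, $\alpha$ preserves the orientation, and $(E,c,\nabla)$ is an $\alpha$-equivariant graded Clifford module with Clifford $A$-connection. Let $D=c\circ\nabla$, and write $\ind_\tau(D)$ for $\ind_\tau(D^+)$. We use the asymptotic heat kernel $K_t$ of \cite[Section 4]{SLLS}. It is a cut-off Borel sum of the formal solution
\[ (4\pi t)^{-n/2}e^{-\mathrm{dist}(x,y)^2/4t}\sum_{j\ge0}t^ju_j(x,y) \]
of the fiberwise heat equation. It is $\alpha$-invariant, and its support can be taken arbitrarily close to $M$. It is shown there that $D\int_0^tK_u\,du$ is a parametrix for $D$ whose two remainders equal $K_t+O(t^\infty)$ in every $C^k$ norm. By continuity of $\tau$,
\begin{equation}\label{e:MS}
\ind_\tau(D)=\tau_s(K_t)+O(t^\infty).
\end{equation}

\section{Descent to the fixed-point set}\label{s:descent}

\subsection{Clean automorphisms}
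We call $\alpha$ \emph{clean} if $M_0=M^\alpha$ is a submanifold, $1-T\alpha$ is invertible on its normal bundle, and $A_0=\ker(1-\alpha)$ is a subbundle of $A|_{M_0}$. Every element of a compact Lie group of automorphisms is clean. From now on $\alpha$ is clean. Let $A_1=A_0^\perp$ and $\alpha_1=\alpha|_{A_1}$.

Let $\cP$ be a small neighborhood of $M_0$ in $s^{-1}(M_0)$. Then $\alpha$ acts isometrically on each fiber of $\cP\to M_0$. Its fixed-point set near $M_0$ is $G_0=\exp^h(A_0)$, a local Lie subgroupoid with Lie algebroid $A_0$. Right multiplication by $G_0$ is isometric on fibers and commutes with $\alpha$. So the fiberwise normal exponential map of $G_0$ is
\[ x=\exp^h(Y)\,z,\qquad z\in G_0,\quad Y\in A_{1,r(z)}. \]
In these coordinates the Riemannian measure is $\lambda(Y)\,dY\,dz$, for a smooth $\alpha$-invariant function $\lambda$ on $A_1$. We write $\pi(x)=z$.

\subsection{Congruences}
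Given a finitely generated ideal of functions on a manifold, call two maps from that manifold \emph{congruent}, written $\equiv$, if near each zero of the ideal their coordinates differ by elements of the ideal. By Hadamard's lemma this is preserved by composition with smooth maps. We use two consequences.
\begin{enumerate}
\item Ordinary differential equations with congruent coefficients and initial values have congruent solutions. Indeed the difference solves a linear equation whose inhomogeneous term lies in the ideal.
\item If $s(g_1)\equiv r(g_2)$, then $g_1$ is locally congruent to a map composable with $g_2$, because $s$ is a submersion. Thus $g_1g_2$ is defined up to congruence, and the groupoid identities hold up to congruence.
\end{enumerate}

The ideal we need is $\J\subset C^\infty(A_0)$, generated by the functions $X\mapsto\rho(X)\varphi$ with $\varphi\in C^\infty(M_0)$. We use the same letter for its pullbacks. For $Z\in\Gamma(A_0)$ let $\widetilde Z$ be the vector field on $A_0$ generating $\Ad_{\Exp(uZ)}$. It acts on $C^\infty(M_0)$ by $\rho(Z)$, and on linear functions $\Gamma(A_0^*)$ by the Lie derivative. It preserves $\J$, and modulo $\J$ it is $C^\infty(M_0)$-linear in $Z$.

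Choose an ordinary connection on $A_0$. For small $X\in A_{0,m}$, let $g(u)$ be the curve in $G_0\cap s^{-1}(m)$ starting at $m$ whose right-translated velocity $\xi(u)$ is parallel along $m(u)=r(g(u))$, with $\xi(0)=X$. Put $e(X)=g(1)$.

\begin{lemma}\label{l:exp}
In local coordinates $\dot m(u)=B(u,X)\rho(X)$, with $B$ smooth and $B(u,0)=1$. Modulo $\J$, the map $e$ is independent of the connection and intertwines the adjoint action of bisections of $G_0$ with conjugation. If $\bar X$ is the extension of $X$ with constant coefficients in a local frame, then $x\,e(X)\equiv x\Exp(\bar X)$ for $x\in s^{-1}(m)$.
\end{lemma}

\begin{proof}
We have $\dot m=\rho(\xi)$, and $\dot\xi$ is bilinear in $(\dot m,\xi)$. So $\dot m$ solves a linear equation with coefficients $O(|X|)$, which gives the first claim. Hence $m(u)\equiv m$ and $\xi(u)\equiv X$, and modulo $\J$ the equation for $g$ does not involve the connection. Conjugation by a bisection merely changes the connection. For the flat connection of a frame, $e(X)=\Exp(\bar X)m$. This is congruent to $m\Exp(\bar X)$, since the flow of $\rho(\bar X)$ fixes $m$ modulo $\J$.
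\end{proof}

For $z\in G_0$ with source $m$ we define $\Ad_zX$, modulo $\J$, by $e(\Ad_zX)\equiv z\,e(X)z^{-1}$.

\subsection{Descent}
For small $(Y,X)\in(A_1\oplus A_0)_m$, let $Y'$ be the parallel transport of $Y$ along $m(u)$ for some connection on $A_1$. Put
\[ x=\exp^h(Y),\qquad x'=\exp^h(Y'),\qquad \Phi(Y,X)=x'\,e(X)\,\alpha(x)^{-1}. \]
By Lemma \ref{l:exp}, $x'\equiv x$.

\begin{proposition}\label{p:descent}
There is a unique germ $\tau_0$ of a distribution along the zero section of $A_0$ such that
\begin{equation}\label{e:descent}
\tau(f)=\tau_0\Big(X\mapsto\int_{A_1}f(\Phi(Y,X))\,\lambda(Y)\,dY\Big)
\end{equation}
for all $f$ supported sufficiently near $M$. It vanishes on $\J$, and
\begin{equation}\label{e:inv0}
\tau_0\big(\widetilde Z f+(\dv_0Z)f\big)=0,\qquad Z\in\Gamma(A_0),
\end{equation}
where $\dv_0$ is the divergence for the Lie algebroid $A_0$.
\end{proposition}

\begin{proof}
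By \eqref{e:inv} the support of $\tau$ meets $M$ inside $M_0$, so we may work near $M_0$. Modulo $TM$, the derivative of $\Phi$ along $M_0$ is $(Y,X)\mapsto(1-\alpha_1)Y+X$, which is invertible. Let $N$ be a complement of $TM_0$ in $TM|_{M_0}$. Then $\Phi$ extends to a diffeomorphism $\Phi'(Y,X,v)$ from a neighborhood of the zero section of $A_1\oplus A_0\oplus N$ to a neighborhood of $M_0$ in $G$, whose derivative along $N$ is the inclusion.

In local coordinates on $M$, the ideal $\I$ is generated by the components of $\delta=\alpha\circ r-s$. Now $\delta\circ\Phi=\alpha r(x')-\alpha r(x)$. Lemma \ref{l:exp} and Hadamard's lemma give
\[ \delta\circ\Phi'=B_1\rho(X)+B_2v. \]
Along $M_0$, $B_1$ is the inclusion of $TM_0$ and $B_2=(T\alpha-1)|_N$. By cleanness $(B_1,B_2)$ is invertible, so $\I$ is generated by $v$ and $\J$. Thus $\tau=\Phi_*\tau'$, for a distribution $\tau'$ on $A_1\oplus A_0$ that vanishes on $\J$.

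Since $\alpha$ fixes $G_0$, for a point $x=\exp^h(Y)z$ of $\cP$ we have
\[ x\,e(X)\,\alpha(x)^{-1}\equiv\Phi(Y,\Ad_zX). \]
A vertical vector field $\xi$ on $\cP$ that is invariant under right multiplication by $G_0$ induces, through $(x,X)\mapsto(Y,\Ad_zX)$, a vector field $\bar\xi$ on $A_1\oplus A_0$ modulo $\J$. Take $\xi=Z^R$ with $Z\in\Gamma(A)$. Replacing $x$ by $\Exp(uZ)x$ in the last display and differentiating shows that $\bar\xi$ is $\Phi$-related to $Z^R-(\alpha Z)^L$ modulo $\J$. So \eqref{e:inv} becomes
\begin{equation}\label{e:xi}
\tau'\big(\bar\xi f+(\dv\xi)f\big)=0.
\end{equation}
If \eqref{e:xi} holds for $\xi$, it holds for $\varphi\xi$ with $\varphi\in C^\infty(A_1)$: replace $f$ by $\varphi f$. The fields $Z^R$ span the invariant vertical fields over $C^\infty(A_1)$. Hence \eqref{e:xi} holds for all of them.

If $\xi$ is a translation along the fibers of $A_1$, then \eqref{e:xi} reads $\tau'(\lambda^{-1}\xi(\lambda f))=0$. So $\tau'(f)$ depends only on $\int\lambda f\,dY$, which proves existence and uniqueness of $\tau_0$. Finally let $\xi$ be the horizontal lift of $Z^R$, $Z\in\Gamma(A_0)$, for a metric connection on $A_1$. Then $\bar\xi$ is the horizontal lift of $\widetilde Z$ and $\dv\xi=\xi\log\lambda+\dv_0Z$. So \eqref{e:xi} gives \eqref{e:inv0}.
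\end{proof}

\section{Equivariant forms and the current of a trace}\label{s:forms}

\subsection{The complex}
Working near the zero section of $A_0$, let
\[ \Omega=(C^\infty(A_0)/\J)\otimes_{C^\infty(M_0)}\Gamma(\wedge A_0^*). \]
The fields $\widetilde Z$ make the first factor a representation of $A_0$. Let $d$ be the resulting Lie algebroid differential. In a local frame $Z_i$, the tautological section is $X=\sum x^iZ_i$, where the $x^i$ are the linear fiber coordinates. It is invariant, that is, $\sum\widetilde Z(x^i)Z_i+x^i[Z,Z_i]=0$.

The vector field $\sum x^i\widetilde Z_i$ has coefficients in $\J$. Indeed it sends $\varphi\in C^\infty(M_0)$ to $\rho(X)\varphi$, and it kills each $x^j$ because the bracket is antisymmetric. Together with the invariance of $X$ this gives $d\iota_X+\iota_Xd=0$. Hence $d_X=d+\iota_X$ has square zero.

For a compactly supported form $\omega$ with values in $\mathrm{or}(A_0)$, identify $\omega_{[n_0]}$ with a function using $h$, and put
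\[ \int_\tau\omega=\tau_0(\omega_{[n_0]}). \]
Equation \eqref{e:inv0} says that $\int_\tau d_X\omega=0$. Let $\theta=h(X,\cdot)$ and $\Theta=d_X\theta=|X|^2+d\theta$. For $\chi\in C_c^\infty(\mathbb R)$ with small support, the form
\[ \chi(\Theta)=\sum_k\frac{1}{k!}\chi^{(k)}(|X|^2)(d\theta)^k \]
is $d_X$-closed and compactly supported.

\begin{lemma}\label{l:cutoff}
For $d_X$-closed $\omega$, the number $\int_\tau\chi(\Theta)\omega$ depends only on $\chi(0)$ and the class of $\omega$. Formula \eqref{e:current} defines a closed current $C$ whose homology class does not depend on $\chi$.
\end{lemma}

\begin{proof}
If $\chi(0)=0$, write $\chi(u)=u\psi(u)$. Then $\chi(\Theta)=d_X(\theta\,\psi(\Theta))$, and the first claim follows from $\int_\tau d_X=0$. For a form $\omega$ on $M_0$ we have $\iota_X\rho^*\omega=0$ in $\Omega$, so $d_X\rho^*\omega=\rho^*d\omega$. If $\omega$ has degree $n_0-2k$, then
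\begin{equation}\label{e:Cdeg}
\la C,\omega\ra=(2\pi\ii)^{-k}\int_\tau\chi(\Theta)\,\rho^*\omega,
\end{equation}
and the second claim follows from the first.
\end{proof}

\subsection{Characteristic forms}
If $\nabla$ is an $A_0$-connection on a bundle over $M_0$, then
\[ (\nabla+\iota_X)^2=\nabla^2+\nabla_X \]
is $\Omega$-linear. The usual Chern--Weil argument applies to $\nabla+\iota_X$. It produces $d_X$-closed forms that change by $d_X$-exact forms along a path of connections. If $\nabla$ is pulled back by $\rho$ from an ordinary connection, then $\nabla_X=0$ in $\Omega$, and these forms are the pullbacks of the ordinary ones.

Given Dirac data, restrict the Levi-Civita and Clifford connections to $A_0$-connections over $M_0$. They commute with $\alpha$. Let $R_X=R_{0,X}\oplus R_{1,X}$ be the resulting curvature of $A_0\oplus A_1$, and let $F^{E/S}_X$ be the part of the curvature of $E$ that commutes with the Clifford action. The ranks $n_0,n_1$ are even, and $\alpha^E$ lies in $\mathrm{Cl}(A_1)\otimes\mathrm{End}_{\mathrm{Cl}}(E)$. Its top component $\alpha^E_{[n_1]}$ takes values in $\wedge^{n_1}A_1^*$, which the metric and the orientation of $A$ identify with $\mathrm{or}(A_0)$. Define the $d_X$-closed form
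\begin{equation}\label{e:ASX}
\mathbf{A}(X)=\frac{\Ahat(R_{0,X})}{\ii^{n_1/2}\det^{1/2}(1-\alpha_1e^{-R_{1,X}})}\cdot
\frac{2^{n_1/2}\str_{E/S}\big(\alpha^E_{[n_1]}e^{-F^{E/S}_X}\big)}{\det^{1/2}(1-\alpha_1)}.
\end{equation}
Here $\Ahat(R)=\det^{1/2}\frac{R/2}{\sinh(R/2)}$. The second factor is the localized relative Chern character of \cite[Definition 6.13]{BGV}.

\section{Deformed heat operators and Getzler rescaling}\label{s:heat}
Throughout this section we fix Dirac data. All operators act along the fibers of $\cP\to M_0$.

\subsection{The tautological Killing field}
Let $\cO=\bigoplus\cO_k$ be the algebra of fiberwise polynomial functions on $A_0$, modulo the ideal generated by the functions $\rho(X)\varphi$. In this section its variable is called $W$. Fiberwise constructions on $\cP$ are $C^\infty(M_0)$-linear. They therefore extend to coefficients in $\cO$, and degree by degree to power series in $W$.

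Write $W=\sum w^iZ_i$ in a local frame. Right multiplication acts on $r^*A$ and $r^*E$, so $L_W=\sum w^iZ_i^L$ acts on their sections. Since $\rho(W)=0$ in $\cO$, it commutes with $C^\infty(M_0)$. Thus it is the Lie derivative along a \emph{vertical} vector field with coefficients in $\cO_1$, which we also call $W$. Each $Z_i^L$ preserves the fiberwise metric, the Clifford action, the connections and $\alpha$. Hence so does $L_W$, and $W$ is a Killing field. Also $L_WW=[W,W]=0$.

Put $\mu=\nabla_W-L_W$. At the units this is the endomorphism $\nabla_W$ of Section \ref{s:forms}. On $r^*A$ it is $Z\mapsto\nabla_ZW$. As in \cite[Chapter 8]{BGV} we get
\begin{equation}\label{e:moment}
dW^\flat(Z,Z')=2h(\mu Z,Z'),\qquad \mu|_E=\tfrac14c(dW^\flat)+\mu^{E/S},
\end{equation}
where $\mu^{E/S}$ commutes with the Clifford action.

Bisections of $G_0$ act on $\cP$ by right multiplication and on $\cO$ by the adjoint action. They preserve $W$, and hence everything constructed below. For invariant vertical forms on $G_0$ with coefficients in $\cO$, restriction to $M_0$ intertwines the fiberwise de Rham differential with $d$. This follows from $Z^R=Z^L+\rho(Z)$ along $M_0$, because invariance converts $Z^L$ into $\widetilde Z$ acting on the coefficients. In particular $dW^\flat$ restricts to $d\theta$. Likewise the divergence of an invariant vertical field on $G_0$ that restricts to $\xi=\sum f_iZ_i$ restricts to
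\[ \dv_0\xi:=\sum_i\big(\widetilde Z_if_i+f_i\dv_0Z_i\big). \]

For a parameter $\ep$ put
\[ D_\ep=D+\frac{\ep-1}{4}c(W),\qquad \Delta_\ep=D_\ep^2-L_W,\qquad b=\frac{1+\ep}{4}. \]
The operator $D_\ep$ commutes with $\Delta_\ep$ and with $\alpha$. We have $[D,c(W)]=c(dW^\flat)-2\nabla_W$. Combine this with \eqref{e:moment} and the Lichnerowicz formula, and complete the square. Since $b^2-(\frac{\ep-1}4)^2=\frac\ep4$, the result is
\begin{equation}\label{e:lich}
\Delta_\ep=-\mathrm{Tr}_h(\nabla+bW^\flat)^2+\frac\ep4\big(|W|^2+c(dW^\flat)\big)+\mu^{E/S}+c(F^{E/S})+\frac{\mathrm{scal}}4 .
\end{equation}

\subsection{Formal heat operators}
In this subsection and the next two, exponentials of operators are formal power series in $t$ whose coefficients are differential operators. Let $\cH$ be the set of series $S=Qe^{-tD^2}$ such that, in each degree in $W$, $Q=\sum t^jQ_j$ with $2j-\ord Q_j\to\infty$. The principal symbol of $D^2$ is scalar, so $\ad D^2$ raises order by at most one. Hence $\cH$ is a bimodule over differential operators. It contains $e^{-t\Delta_\ep}$, because $\Delta_\ep-D^2$ has order at most one.

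The \emph{kernel} of $S$ is the asymptotic series $\sum t^jQ_jK_t$. Its $j$th term is $O(t^{j-(n+\ord Q_j+k)/2})$ in $C^k$. Let $\la S\ra$ be the asymptotic expansion as $t\to0^+$ of
\[ \pi_*\big(\str(\alpha S)(x,x)\,dx\big)/dz . \]
It is a series in $t$ and $W$ with coefficients that are functions on $G_0$.

To compute $\la S\ra$ along $M_0$, use Fermi coordinates $y=(y_0,y_1)\in A_0\oplus A_1$ for $G_0\subset\cP$, centered at the units and depending smoothly on $m$. In them $\alpha$ and $\pi$ are linear. Trivialize $E$ by parallel transport along the coordinate rays, so that $\alpha^E$ is constant. Expand all coefficients in Taylor series at $y=0$. Assign the weights
\begin{equation}\label{e:wt1}
\mathrm{wt}(t)=2,\quad \mathrm{wt}(y)=1,\quad \mathrm{wt}(\partial)=\mathrm{wt}(W)=-1,\quad \mathrm{wt}(\ep)=0 .
\end{equation}
A series has \emph{finite type} if it has finitely many terms of weight below any given bound. Let $\fl=-\sum\partial_i^2$, with heat kernel $k_t(y,y')$.

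\begin{lemma}\label{l:kernel}
For $S\in\cH$, the Taylor expansion of the kernel of $S$, relative to $dy'$, is $(Se^{t\fl})k_t$. Passing to kernels commutes with composition on either side by differential operators. Along $M_0$,
\begin{equation}\label{e:bracket}
\la S\ra=\int_{A_1}\str\Big(\alpha^E\big((Se^{t\fl})k_t\big)(\alpha_1^{-1}Y,Y)\Big)\,dY .
\end{equation}
\end{lemma}

\begin{proof}
For the first claim it suffices to take $S=e^{-tD^2}$. The function $\mathrm{dist}(y,y')^2-|y-y'|^2$ is a quadratic form in $y-y'$ whose coefficients vanish at the origin. So the expansion of $K_t$ is $k_t$ times a series of finite type in $t$, $y$, $y-y'$ and the quotients $(y-y')_i(y-y')_j/t$. Using $(y-y')k_t=-2t\partial k_t$, we can write it uniquely as $Uk_t$, with $U(t,y,\partial)$ of finite type and free of negative powers of $t$. The initial condition gives $U|_{t=0}=1$, and the heat equation gives $\partial_tU=-D^2U+U\fl$. Hence $U=e^{-tD^2}e^{t\fl}$.

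Compatibility with left composition is clear. For right composition, compare $k_t\,y'=(y+2t\partial)k_t$ with $e^{-t\fl}y=(y+2t\partial)e^{-t\fl}$, and note that $\partial$ commutes with both $k_t$ and $e^{-t\fl}$. Finally \eqref{e:bracket} is Laplace's method on the fiber $y_0=0$.
\end{proof}

\subsection{Transgression}
Let $I(t,W,\ep)$ be the restriction of $\la e^{-t\Delta_\ep}\ra$ to $M_0$.

\begin{proposition}\label{p:trans}
We have $I=e^{-\ep t|W|^2/4}\sum_{w\ge-n_0}a_w$, where $a_w\in\cO[t^{\pm1},\ep]$ is homogeneous of weight $w$ for \eqref{e:wt1}. Moreover there are $\xi_w\in\cO[t^{\pm1},\ep]\otimes\Gamma(A_0)$ such that
\begin{equation}\label{e:trans}
\partial_\ep\big(e^{-\ep t|W|^2/4}a_w\big)=\dv_0\big(e^{-\ep t|W|^2/4}\xi_w\big).
\end{equation}
\end{proposition}

\begin{proof}
Freeze the leading coefficients of \eqref{e:lich} at the origin:
\[ H=-\sum(\partial_i+bW_i(0))^2+\tfrac\ep4|W(0)|^2 . \]
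Then $V=\Delta_\ep-H$ has finite type and weight at least $-1$. The series $U(t)=e^{-t\Delta_\ep}e^{tH}$ solves
\[ \partial_tU=-U\cdot e^{-t\ad H}V,\qquad U(0)=1 . \]
The map $e^{-t\ad H}$ substitutes $y+2t(\partial+bW(0))$ for $y$, so it preserves weight and finite type. Each step of the iterative solution therefore raises the weight by at least one. So $U$ and $U^{-1}$ have finite type and weight at least $0$.

The kernel of $e^{-tH}$ is
\[ k_t(y,y')\exp\big(-b\,W(0)\cdot(y-y')-\tfrac{\ep t}4|W(0)|^2\big). \]
Since $W(0)$ lies in $A_0$, the linear term in the exponent vanishes for $y,y'\in A_1$. Applying $U$ and integrating as in \eqref{e:bracket} gives the stated form of $I$.

We have $\partial_\ep\Delta_\ep=\frac14[D_\ep,c(W)]$, so Duhamel's identity for formal series gives
\[ \partial_\ep e^{-t\Delta_\ep}=-\tfrac14[D_\ep,S],\qquad S=\Big(\int_0^te^{-u\ad\Delta_\ep}c(W)\,du\Big)e^{-t\Delta_\ep}\in\cH . \]
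For an odd smooth kernel $k$, integration by parts gives
\[ \str[D_\ep,k](x,x)=\dv\Big(\sum_i\str\big(c(e^i)k(x,x)\big)e_i\Big), \]
where $e_i$ is an orthonormal frame. Apply this to truncations of $\alpha S$, use Lemma \ref{l:kernel}, and integrate over the fibers of $\pi$. We find that $\partial_\ep\la e^{-t\Delta_\ep}\ra$ is the divergence of an invariant vertical vector field on $G_0$. Hence $\partial_\ep I=\dv_0\xi$, where $\xi$ is the restriction of this field to $M_0$.

Now
\[ Se^{tH}=\Big(\int_0^tU(u)\,\big(e^{-u\ad H}c(W)\big)\,U(u)^{-1}du\Big)U(t) \]
has finite type. By the argument used for $I$, the series $\xi$ is $e^{-\ep t|W|^2/4}$ times a series of finite type. Both $\partial_\ep$ and $\dv_0$ preserve the degrees in $t$ and in $W$, and the exponential has weight $0$. Taking the component of weight $w$ gives \eqref{e:trans}.
\end{proof}

\subsection{Getzler rescaling}

\begin{proposition}\label{p:getzler}
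Every term of $I$ of degree $j$ in $t$, $l$ in $\ep$ and $k$ in $W$ satisfies $j+l\ge k$. With $X=tW$ and $T=t/\ep$, the sum of the terms with $j+l=k$ is the Taylor series in $X$ of
\[ (2\pi\ii)^{-n_0/2}\big[\mathbf A(X)\,e^{-\Theta/4T}\big]_{[n_0]}. \]
\end{proposition}

\begin{proof}
Let $\phi(y)=\int_0^1W^\flat_{uy}(y)\,du$. Conjugation by $e^{b\phi}$ replaces $W^\flat$ in the first term of \eqref{e:lich} by
\[ W^\flat-d\phi=\tfrac12\iota_y\,dW^\flat(0)+O(|y|^2). \]
It multiplies kernels by $e^{b(\phi(y)-\phi(y'))}$. This equals $1$ when $y=\alpha^{-1}y'$, because $\phi$ is $\alpha$-invariant. So we may compute $I$ with the conjugated operator $\Delta'_\ep$.

Now use a second system of weights. Keep those of $t,y,\partial$, give $W$ weight $-2$ and $\ep$ weight $2$, and give Clifford filtration degree $q$ weight $-q$. In the radial trivialization, the connection form of $\nabla$ is half the contraction of $y$ with the curvature at the origin, up to $O(|y|^2)$. By the pair symmetry of the Riemann tensor, its part of weight $-1$ has components $\frac14(Ry)_i$. By \eqref{e:moment}, the part of weight $-1$ of $b(W^\flat-d\phi)$ has components $\frac14(\mu y)_i$. Hence $\Delta'_\ep$ has weight at least $-2$, and its part of weight $-2$ is
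\[ \mathbf H=-\sum_i\big(\partial_i+\tfrac14((R+\mu)y)_i\big)^2+F^{E/S}+\mu^{E/S}+\tfrac\ep4\big(|W|^2+dW^\flat\big). \]
Here coefficients are evaluated at the origin, and Clifford multiplication has become exterior multiplication. It follows that $e^{-t\Delta'_\ep}e^{t\fl}$ has weight at least $0$, with leading part $e^{-t\mathbf H}e^{t\fl}$.

Consider a monomial of this series with weight $w'\ge0$ and Clifford degree $q$. The supertrace vanishes below Clifford degree $n$, and $\alpha^E\in\mathrm{Cl}(A_1)\otimes\mathrm{End}_{\mathrm{Cl}}(E)$. So the monomial contributes to \eqref{e:bracket} only if $q\ge n_0$. Rescaling $Y$ by $\sqrt t$ shows that its contribution has
\[ 2(j+l-k)=w'+q-n_0\ge0 . \]
Equality requires $w'=0$ and $q=n_0$. In that case only $\alpha^E_{[n_1]}$ matters, so the forms in $\mathbf H$ may be restricted to $A_0$. Then $R+\mu$ becomes $R_W=R_{0,W}\oplus R_{1,W}$, which commutes with $\alpha$. Also $F^{E/S}+\mu^{E/S}$ becomes $F^{E/S}_W$, and $dW^\flat$ becomes $d\theta$.

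It remains to evaluate a Gaussian integral. Put $\mathsf R=tR_W$. By Mehler's formula \cite[Chapter 4]{BGV} and a translation, the first term of $\mathbf H$ has heat kernel
\[ (4\pi t)^{-n/2}\Ahat(\mathsf R)\exp\Big(-\tfrac1{4t}\big\la y-y',\tfrac{\mathsf R}2\coth\tfrac{\mathsf R}2\,(y-y')\big\ra-\tfrac1{4t}\la\mathsf Ry',y\ra\Big). \]
At $(\alpha_1^{-1}Y,Y)$ the exponent is $-\la Y,BY\ra/4t$, where $B$ is the symmetric matrix
\[ B=\frac{\mathsf R_1/2}{\sinh(\mathsf R_1/2)}\,\big(-e^{\mathsf R_1/2}\alpha_1^{-1}\big)(1-\alpha_1)(1-\alpha_1e^{-\mathsf R_1}). \]
This calculation, which appears in \cite[Section 6.5]{SLLS}, uses only that $\mathsf R_1$ is antisymmetric and commutes with the orthogonal matrix $\alpha_1$. So it is valid with coefficients in $\cO$. Since $\det(-e^{\mathsf R_1/2}\alpha_1^{-1})=1$, the integral over $Y$ of the kernel of $e^{-t\mathbf H}$ is
\[ \frac{(4\pi t)^{-n_0/2}\,\Ahat(tR_{0,W})\,e^{-tF_W^{E/S}}\,e^{-\ep t(|W|^2+d\theta(W))/4}}{\det^{1/2}(1-\alpha_1)\det^{1/2}(1-\alpha_1e^{-tR_{1,W}})}. \]
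The supertrace against $\alpha^E$ selects form degree $n_0$, applies $\str_{E/S}(\alpha^E_{[n_1]}\,\cdot\,)$, and multiplies by $(2/\ii)^{n/2}$. After substituting $W=X/t$ and $\ep=t/T$, each $2$-form carries one factor of $t$, and no other $t$ remains except $t^{-n_0/2}$. These cancel in degree $n_0$, and comparison with \eqref{e:ASX} gives the result.
\end{proof}

\section{Fixed point formula for Dirac operators}\label{s:dirac}

\subsection{The orbital integral of the heat kernel}
By \eqref{e:MS} and \eqref{e:descent}, $\ind_\tau(D)=\tau_0(\mathbf k_t)+O(t^\infty)$, where
\[ \mathbf k_t(X)=\int_{A_1}\str\big(\kappa\,\alpha^EK_t(x'e(X),\alpha x)\big)\,\lambda(Y)\,dY . \]
Fix $\eta\in C_c^\infty(A_0)$ equal to $1$ near the zero section and supported where $\tau_0$ and $\mathbf A$ are defined. Let $\nu$ be the order of $\tau_0$ on its support. Put
\[ V_N(t,\ep)=\sum_{w<N}\tau_0\big(\eta\,e^{-\ep|X|^2/4t}\,a_w(t,X/t,\ep)\big). \]
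This makes sense because $\tau_0$ vanishes on $\J$.

\begin{proposition}\label{p:VN}
For each $N$ and each fixed $\ep>0$,
\[ \ind_\tau(D)=V_N(t,\ep)+O(t^{(N-\nu)/2})\qquad(t\to0^+). \]
\end{proposition}

\begin{proof}
First take $\ep=1$. We have
\[ \mathrm{dist}(x'e(X),\alpha x)^2=|X|^2+|(1-\alpha_1)Y|^2+O(|(X,Y)|^3). \]
Rescale $X$ and $Y$ by $\sqrt t$, apply Taylor's theorem, and integrate in $Y$. This gives
\[ \mathbf k_t=\eta\,e^{-|X|^2/4t}\sum_{w<N}t^{w/2}\,\tilde a_w(X/\sqrt t)+O(t^{(N-k)/2})\quad\text{in }C^k, \]
for all $N$ and $k$, with fiberwise polynomials $\tilde a_w$. These polynomials are determined by the asymptotic expansions of the Taylor coefficients of $\mathbf k_t$ at $X=0$.

Write $\kappa\alpha^E=\alpha^E\kappa'$, so that $\kappa'\equiv1$. For a section $\psi$ of $r^*E$, the term of degree $k$ in the Taylor series in $X$ of $\kappa'\psi(x'e(X))$ is $(Q_k\psi)(x)$. Here $Q_k$ is a vertical differential operator independent of $t$, and Lemma \ref{l:exp} gives $Q_k\equiv L_X^k/k!$. Thus the term of degree $k$ of $\mathbf k_t$ has the expansion $\la L_X^ke^{-tD^2}\ra/k!$, with coefficients taken in $\cO_k$. But
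\[ e^{L_X}e^{-tD^2}=e^{-t\Delta_1}\qquad\text{for }X=tW. \]
Comparing weights gives $t^{w/2}\tilde a_w(X/\sqrt t)\equiv a_w(t,X/t,1)$. This proves the case $\ep=1$.

After division by the exponential, \eqref{e:trans} is an identity between polynomials. It therefore holds for the corresponding smooth functions modulo $\J$. By \eqref{e:inv0}, $\partial_\ep V_N$ is a finite sum of terms in which $\eta$ is differentiated. The Gaussian is exponentially small where $\eta$ is not constant. So $\partial_\ep V_N=O(t^\infty)$, uniformly for $\ep$ in compact subsets of $(0,\infty)$. Integrating in $\ep$ completes the proof.
\end{proof}

\subsection{Calculation of the pairing}

\begin{theorem}\label{t:dirac}
Let $\alpha$ be a clean automorphism of $G$ preserving $h$, let $\tau$ be an $\alpha$-twisted trace, and let $D$ be the Dirac operator of $\alpha$-equivariant Dirac data. For $\chi\in C_c^\infty(\mathbb R)$ with small support and $\chi(0)=1$,
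\[ \ind_\tau(D)=(2\pi\ii)^{-n_0/2}\int_\tau\mathbf A(X)\,\chi(|X|^2+d\theta). \]
\end{theorem}

\begin{proof}
Put $t=\ep T$. A term of $a_w$ of degrees $j,l,k$ in $t,\ep,W$ becomes $\ep^{j+l-k}T^{j-k}$ times a polynomial in $X$. The factor $e^{-\ep t|W|^2/4}$ has only terms with $j+l=k$. So by Proposition \ref{p:getzler} the terms of $a_w$ satisfy $j+l\ge k$. The Gaussian becomes $e^{-|X|^2/4T}$, which does not involve $\ep$. Therefore
\[ V_N(\ep T,\ep)=\sum_{i=0}^{i_N}\ep^i\,V_{N,i}(T) \]
is a polynomial in $\ep$, of degree bounded independently of $T$.

Apply Proposition \ref{p:VN} at $i_N+1$ distinct positive values of $\ep$. Lagrange interpolation expresses $V_{N,0}(T)$ as a fixed linear combination of these values, with coefficients of sum $1$. Hence
\[ \ind_\tau(D)=V_{N,0}(T)+O(T^{(N-\nu)/2}). \]

By Proposition \ref{p:getzler}, $V_{N,0}(T)$ is obtained from
\begin{equation}\label{e:gauss}
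(2\pi\ii)^{-n_0/2}\int_\tau\eta\,e^{-|X|^2/4T}\,\mathbf A(X)\,e^{-d\theta/4T}
\end{equation}
by expanding $\mathbf A(X)e^{-d\theta/4T}$ in powers of $X$ and keeping the terms $X^kT^{-i}$ with $k-2i<N$. Only $i\le n_0/2$ occurs. By Taylor's theorem the omitted part contributes $O(T^{(N-\nu)/2})$. Since $N$ is arbitrary, $\ind_\tau(D)$ equals \eqref{e:gauss} up to $O(T^\infty)$.

By Lemma \ref{l:cutoff} we may assume $\chi=1$ near $0$. Replacing $\eta$ by $\chi(\Theta)$ in \eqref{e:gauss} changes the integrand only away from $X=0$, and so changes the integral by $O(T^\infty)$. The function $\chi(u)e^{-u/4T}$ has value $1$ at $u=0$. Lemma \ref{l:cutoff} therefore gives
\[ \int_\tau\mathbf A(X)\,\chi(\Theta)e^{-\Theta/4T}=\int_\tau\mathbf A(X)\,\chi(\Theta). \]
Now let $T\to0^+$.
\end{proof}

\section{Extension to elliptic operators}\label{s:elliptic}
In this section $\K$ is a compact Lie group acting on $G$ by automorphisms, $h$ is invariant, and $\alpha\in\K$.

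\subsection{Dependence on the symbol}
The following lemma is a variant of the factorization theorem of \cite{CR2}. Its proof uses the rigidity of $K_0$ under deformation, as in \cite{NT}.

\begin{lemma}\label{l:K}
The number $\ind_\tau(P)$ depends only on $\sigma(P)$ and defines a homomorphism $\ind_\tau\colon K^0_\K(A^*)\to\mathbb C$. If $\Sigma$ is a closed $\K$-manifold and $\tau'(f)=\mathrm{Tr}(\alpha f)$ is the twisted trace on $\mathrm{Pair}(\Sigma)$, then on $G\times\mathrm{Pair}(\Sigma)$ we have
\[ \ind_{\tau\otimes\tau'}(\sigma\times\sigma')=\ind_\tau(\sigma)\ind_{\tau'}(\sigma'). \]
\end{lemma}

\begin{proof}
Let $\cS$ be the Schwartz convolution algebra of the tangent groupoid of $G$, constructed in \cite{CR1}. Its elements give smooth families $f_u\in\Psi^{-\infty}(G)$, $0<u\le1$, with supports shrinking to $M$ as $u\to0$. For small $u$ they satisfy $f_u(\exp^hZ)=u^{-n}\tilde f(u,Z/u)$, with $\tilde f$ smooth up to $u=0$ and Schwartz in the second variable.

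We use two facts from \cite{CR2}. Evaluation at $u=0$ maps $\cS$ onto the Schwartz algebra of $A^*$, whose $K_0$ is $K^0(A^*)$. Also, an elliptic operator $P$ extends to an elliptic operator on the tangent groupoid, whose index class in $K_0(\cS)$ restricts to $\sigma(P)$ at $u=0$ and to $\ind(P)$ at $u=1$. Averaging makes both constructions $\K$-equivariant.

For $\mathbf e\in K_0^\K(\cS)$, the number $\tau(\mathbf e_u)$ is independent of $u>0$, since a smooth family of invariant idempotents satisfies $\dot e=[[\dot e,e],e]$. Let $\cS_N$ be the ideal of elements vanishing to order $N$ at $u=0$. The order of $\tau$ near $M$ is finite. So for large $N$ we have $\tau(f_u)=O(u)$ for all $f\in\cS_N$. Hence $\tau$ induces a twisted trace on $\cS/\cS_N$, with values in functions of $u$ modulo $O(u)$. The ideal $\cS_1/\cS_N$ is nilpotent, so
\[ K_0^\K(\cS/\cS_N)=K_0^\K(\cS/\cS_1)=K^0_\K(A^*). \]
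Thus the constant $\tau(\mathbf e_u)$ depends only on $\mathbf e_0$, and it is additive.

For the last claim, take classes $\mathbf e,\mathbf e'$ extending $\sigma,\sigma'$. Their external product is a class for the Schwartz algebra of $G\times\mathrm{Pair}(\Sigma)$. It extends $\sigma\times\sigma'$, and its trace is the product of the traces.
\end{proof}

\subsection{The general formula}
Theorem \ref{t:main} is the following theorem applied to $\tau^\gamma$ and $\alpha=\Ad_\gamma$.

\begin{theorem}\label{t:elliptic}
For every $\alpha$-twisted trace $\tau$ and every $\sigma\in K^0_\K(A^*)$,
\[ \ind_\tau(\sigma)=\la C,\AS_\alpha(\sigma)\ra. \]
\end{theorem}

\begin{proof}
\emph{Step 1: Dirac operators.} Suppose the Dirac data are $\K$-equivariant. Choose an invariant ordinary metric connection on $A$ and a compatible invariant ordinary Clifford connection on $E$. Restrict them to $M_0$ and pull back by $\rho$. Joining these linearly to the connections used in \eqref{e:ASX} shows that $\mathbf A(X)$ is $d_X$-cohomologous to $\rho^*\omega$. Here $\omega$ is the ordinary form on $M_0$ given by the same expression. Theorem \ref{t:dirac} and \eqref{e:Cdeg} yield
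\[ \ind_\tau(D)=\Big\la C,\sum_k(2\pi\ii)^{-k}\omega_{[2k]}\Big\ra . \]
The form on the right represents $\AS_\alpha(\sigma(D))$. This is the standard calculation of the Chern character of a Clifford symbol, which identifies the formula of \cite{AS} with \cite[Theorem 6.16]{BGV}. It concerns only the bundles $A$ and $E$ over $M_0$ and the action of $\alpha$ on them.

\emph{Step 2: $A$ has positive even rank and an invariant orientation.} Let $\mathrm{Fr}$ be the oriented orthonormal frame bundle. Then $K_\K^0(A^*)$ is the summand of $K^0_{\K\times\mathrm{Spin}(n)}(\mathrm{Fr}\times\mathbb R^n)$ on which $-1\in\mathrm{Spin}(n)$ acts trivially. By equivariant Bott periodicity \cite{At}, this summand is generated by products of the spinor symbol $S^+\to S^-$ with equivariant bundles $V\to\mathrm{Fr}$ on which $-1$ acts as $-1$. Such a product is the symbol of the Clifford module $(S\otimes V)/\mathrm{Spin}(n)$. So Step 1 and Lemma \ref{l:K} prove the theorem in this case.

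\emph{Step 3: $A$ is oriented and $\K$ acts on the orientation through a character.} Let $\Sigma=S^1$ if $n$ is odd and $\Sigma=S^1\times S^1$ if $n$ is even. Let $\K$ act on $\Sigma$ through that character, by a reflection of the first circle. Then Step 2 applies to $G\times\mathrm{Pair}(\Sigma)$.

Let $\sigma'\in K^0_\K(T^*\Sigma)$ be the push-forward of $1$ from a fixed point. Its equivariant index is $1$, so $\int_{\Sigma^\alpha}\AS_\alpha(\sigma')=1$ by \cite{AS}. The twisted trace $\tau'$ descends to Riemannian integration over the zero section of $T\Sigma^\alpha$. For the product groupoid, the fiber coordinates of $T\Sigma^\alpha$ lie in $\J$, so $\theta$ is the pullback of the form for $G$. Hence the current of $\tau\otimes\tau'$ is $C\times[\Sigma^\alpha]$. The class $\AS_\alpha$ is multiplicative. By Lemma \ref{l:K}, the formula for $\sigma\times\sigma'$ is therefore the formula for $\sigma$.

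\emph{Step 4: the general case.} Let $\hat M\to M$ be the orientation double cover of $A$, and let $\hat G=\hat M\times_MG\times_M\hat M$. The group $\K\times\mathbb Z/2$ acts on $\hat G$ as in Step 3. For each of the two lifts $\beta$ of $\alpha$, define a $\beta$-twisted trace on $\hat G$ by
\[ \tau_\beta(f)=\tau\Big(g\mapsto\sum_{\hat m\mapsto r(g)}f(\hat m,g,\beta\hat m)\Big). \]
Near the support of $\tau$, $\beta\hat m$ is to be read as the nearby point above $s(g)$.

A neighborhood of the units in $\hat G$ is a double cover of a neighborhood of the units in $G$. Operators supported near $M$, and their parametrices, therefore lift to $\hat G$. Let $\hat f$ be the lift of a kernel $f$ supported near $M$. For each $g$ and $\hat m$ as above, exactly one lift $\beta$ puts $(\hat m,g,\beta\hat m)$ near the units. Thus $\sum_\beta\tau_\beta(\hat f)=2\tau(f)$. Likewise the fixed-point sets of the two lifts partition the preimage of $M_0$, and the descended distributions are the pullbacks of $\tau_0$. So each side of the formula for $G$ is half the sum over $\beta$ of the corresponding side for $\hat G$.
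\end{proof}

\section{Examples}\label{s:examples}
In this section $\tau$ is again an untwisted trace.

\subsection{Traces supported on the units}
Suppose $G$ is Hausdorff and $\tau$ factors through restriction to $M$. Then $\tau^\gamma$ factors through restriction to the bisection $\gamma^{-1}$. So $\tau_0$ vanishes over the components of $M_0$ that are not in $M^\gamma=\gamma\cap M$. Over $M^\gamma$ we have $\Phi(Y,0)=r(\exp^hY)\gamma^{-1}$, and $Y\mapsto r(\exp^hY)$ is a tubular neighborhood of $M^\gamma$ in $M$. By \eqref{e:descent}, $\tau_0$ is restriction to $X=0$ followed by the pullback of $\tau$ to $M^\gamma$, divided by the normal density. Since $d\theta$ is linear in $X$, Theorem \ref{t:dirac} reduces to \cite[Theorem 1.1]{SLLS}.

Now take $\gamma=1$, and let $\tau$ be supported on $M$ but involve any number of transverse derivatives. Choosing $\chi=1$ near $0$ removes the terms $k>0$ from \eqref{e:current}. So the pairing sees only the functional $\varphi\mapsto\tau(s^*\varphi)$ on $C^\infty(M)$.

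\subsection{Fixed points at which the bisection is not a unit}
Let $G=\mathbb R^2\rtimes\mathbb Z/2$ over a point, where the generator $\gamma$ of $\mathbb Z/2$ acts by $-1$. Let $\tau$ be integration over the conjugacy class $\mathbb R^2\gamma$. Here $\gamma\cap M$ is empty, while $M_0$ is a point and $A_0=0$. Since $\Phi(Y)=2Y$, we get $\tau_0=4$. For the de Rham operator $\AS_\alpha=1$, so the pairing at $\gamma$ is $4$. This agrees with the direct calculation $\int_{\mathbb R^2}\str(\gamma K_t)\to\str(-1\,|\wedge\mathbb R^2)=4$.

\subsection{Components of lower degree}
Let $G$ be the connected affine group of the line, over a point, and let $\gamma=1$. Choose an oriented orthonormal basis of $A$ with $[e_1,e_2]=e_2$, and write $X=x_1e_1+x_2e_2$. Then
\[ \widetilde e_1=-x_2\partial_{x_2},\qquad \widetilde e_2=x_1\partial_{x_2},\qquad \dv e_1=-1,\qquad \dv e_2=0 . \]
Since $\dv e_1\ne0$, no non-zero trace factors through the unit. But
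\[ \tau(f)=\pi\ii\int_{\mathbb R}\mathrm{sgn}(x_2)\,f(\exp(x_2e_2))\,dx_2 \]
satisfies \eqref{e:inv}, and it is a trace because $G$ is connected. We find $d\theta(e_1,e_2)=-2x_2$, so
\[ \la C,1\ra=\frac{1}{2\pi\ii}\cdot\pi\ii\int_{\mathbb R}\mathrm{sgn}(x_2)\,(-2x_2)\,\chi'(x_2^2)\,dx_2=1 . \]
Hence the spin Dirac operator has $\la\tau,\ind(D)\ra=1$, although the top degree component of the $\Ahat$-form is zero.

This value can be checked directly. The leading heat coefficient at $\exp X$ is the parallel transport $1-\mu(X)+O(|X|^2)$. By \eqref{e:moment} its supertrace is $-\ii x_2+O(|X|^2)$. Therefore
\[ \lim_{t\to0^+}\tau_s(K_t)=\pi\ii\int_{\mathbb R}(4\pi t)^{-1}(-\ii|x_2|)\,e^{-x_2^2/4t}\,dx_2=1 . \]

Finally, take the product of $k$ copies of this example with the pair groupoid of a closed manifold $\Sigma$. The algebroid has rank $n=\dim\Sigma+2k$, and by Lemma \ref{l:K} the pairing for a product of Dirac operators is the ordinary index on $\Sigma$. It comes entirely from the component of $C$ of degree $n-2k$. So none of the terms of \eqref{e:current} can be omitted.

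\end{document}
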